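\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\title{The Critical Condition Number for Efficient Low-Rank Positive Semidefinite Matrix Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mr}{\mathcal{M}_r}
\newcommand{\PhiA}{\Phi_{\A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
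\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine how well conditioned a positive semidefinite sensing map has to be for its conditioning alone to guarantee efficient recovery of rank-$r$ matrices. Sun and Xu proved that the nuclear-norm condition number of such a map is at least an explicit constant $\beta_0(r)$. We identify a second constant, $\beta_c(r)\sim\sqrt2\,\beta_0(r)$, at which the complexity of recovery changes. Every sensing map with condition number below $\beta_c(r)$ is inverted, uniformly and stably, by the $\ell_1$-residual PhaseLift estimator. No randomness is assumed. Conversely, under the randomized Exponential Time Hypothesis, no polynomial-time algorithm achieves even weak recovery for all ranks $r$ and all maps with condition number at most $(1+\eps)\beta_c(r)$. For phase retrieval we show unconditionally that $\beta_c(1)$ is the exact threshold of PhaseLift. It is about $2.10$ over $\R$ and $2.74$ over $\C$.
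\end{abstract}

\maketitle

\section{Introduction}
\subsection{Problem setup}
Let $\HH\in\{\R,\C\}$. Write $\mathbb S_n(\HH)$ for the self-adjoint $n\times n$ matrices, $\mathbb S_n^+(\HH)$ for the positive semidefinite ones, and $\Mr(\HH)$ for the elements of $\mathbb S_n^+(\HH)$ of rank at most $r$. A family $\A=\{A_i\}_{i=1}^m\subset\mathbb S_n^+(\HH)$ defines the sensing map
\[
\PhiA(X):=(\ip{A_1}{X},\dots,\ip{A_m}{X}),\qquad \ip{A}{X}:=\Tr(AX).
\]
The task is to find $X_0\in\Mr(\HH)$ from $\bm y=\PhiA(X_0)+\bm w$, where $\bm w$ is noise. Phase retrieval is the case in which $X_0$ and all $A_i$ have rank one.

Following Sun and Xu \cite{SunXu}, let $L_\A(r)$ and $U_\A(r)$ be the best constants in
\begin{equation}\label{eq:lip}
L_\A(r)\norm{X-Y}_*\le\norm{\PhiA(X)-\PhiA(Y)}_1\le U_\A(r)\norm{X-Y}_*,\qquad X,Y\in\Mr(\HH).
\end{equation}
The condition number is $\beta_\A(r):=U_\A(r)/L_\A(r)$, with the value $+\infty$ if $L_\A(r)=0$.

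A small condition number says that $\bm y$ determines $X_0$ stably. It gives no method for computing $X_0$, because $\Mr(\HH)$ is not convex. A standard tractable estimator drops the rank constraint:
\begin{equation}\label{eq:lift}
\widehat X\in\mathop{\mathrm{arg\,min}}_{X\succeq0}\norm{\PhiA(X)-\bm y}_1 .
\end{equation}
Its error can have full rank, so \eqref{eq:lip} does not apply to it. This leads to the following question.

\medskip
\noindent\textbf{Question:}
{\itshape Does good conditioning by itself make recovery tractable? If so, up to which value of $\beta_\A(r)$, and can any efficient algorithm go further than \eqref{eq:lift}?\par}
\medskip

We show that there is an explicit critical value. Below it, \eqref{eq:lift} succeeds for every sensing family. Above it, no polynomial-time algorithm succeeds for every family, unless the randomized Exponential Time Hypothesis fails.

\subsection{Related work}
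Universal lower bounds on condition numbers were proved for phase retrieval in \cite{XiaXuXu,PengHanHuang}. Sun and Xu \cite{SunXu} treated all ranks $r\le n/2$ and showed that $\beta_\A(r)\ge\beta_0^\HH(r)$, where
\[
\beta_0^\R(r)=\frac{r\sqrt\pi\,\Gamma(r/2)}{2\Gamma((r+1)/2)},\qquad
\beta_0^\C(r)=\frac{r\sqrt\pi\,\Gamma(r)}{\Gamma(r+1/2)}.
\]
Gaussian rank-one measurements approach this bound. For the same Gaussian ensemble, they analyzed \eqref{eq:lift} by a separate concentration argument, in terms of a constant $\mu^{\HH,*}(r)$.

Other guarantees for PhaseLift and its variants also use more than \eqref{eq:lip}. They rest on dual certificates \cite{CSV,CandesLi,DemanetHand}, on null space properties \cite{KKRT}, or on two-sided comparisons of $\norm{\PhiA(H)}_1$ with $\norm H_F$ \cite{CaiZhangROP,ChenChiGoldsmith}.

The closest model for our results is the theory of the restricted isometry property. Cai and Zhang \cite{CaiZhang} proved that $\delta_{2r}<1/\sqrt2$ suffices for $\ell_1$ and nuclear norm minimization, and this constant is sharp for those programs \cite{DaviesGribonval,CaiZhang}. That theory does not cover the present setting, since even Gaussian rank-one measurements lack the restricted isometry property at the optimal sampling rate \cite{CSV}.

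On the computational side, detecting a rank-one matrix in a subspace is hard under the Exponential Time Hypothesis, even with a constant gap \cite{HarrowMontanaro,BBHKSZ}. Those results control the subspaces that contain no rank-one matrix. Here we must control a subspace that contains one, including all directions close to it, because \eqref{eq:lip} has to hold for the instance being solved.

\subsection{Notation}
We write $\norm\cdot_*$, $\norm\cdot_F$ and $\norm\cdot_2$ for the nuclear, Frobenius and operator norms, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. A standard Gaussian $g\in\HH$ is rotation invariant with $\E\abs g^2=1$. The letters $c,C$ denote positive universal constants unless they are otherwise defined. We use the identity $U_\A(r)=\norm{\sum_iA_i}_2$ from \cite[Lemma~2.1]{SunXu}.

\begin{table}[ht]
\centering
\caption{Frequently used symbols.}
\begin{tabular}{ll}
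\hline
Symbol & Meaning\\
\hline
$\beta_\A(r)$ & Condition number of $\A$, written $\beta_\A^{\HH,*}(r)$ in \cite{SunXu}.\\
$\beta_0^\HH(r)$ & Universal lower bound for $\beta_\A(r)$.\\
$\beta_c^\HH(r)$, $\mu^\HH(r)$ & Critical condition number and its reciprocal (Definition~\ref{def:crit}).\\
$Y_r$ & Average of $r$ independent copies of $\abs g^2$.\\
$\kappa_\HH$ & Standard deviation of $\abs g^2$, so $\kappa_\R=\sqrt2$ and $\kappa_\C=1$.\\
\hline
\end{tabular}
\end{table}

\subsection{Our contribution}
\subsubsection{Recovery below the Critical Condition Number}

\begin{definition}\label{def:crit}
For $r\ge1$, set
\[
\mu^\HH(r):=\min_{0\le s\le1}\E\abs{sY_r-(1-s)},\qquad \beta_c^\HH(r):=\frac1{\mu^\HH(r)}.
\]
\end{definition}

By \cite[Lemma~1.1]{SunXu} and its proof, $\mu^\HH(r)$ equals the constant $\mu^{\HH,*}(r)$ mentioned above, and
\[
\lim_{r\to\infty}\beta_c^\HH(r)/\beta_0^\HH(r)=\sqrt2 .
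\]
Also $1/\beta_0^\HH(r)=\frac12\E\abs{Y_r-Y_r'}$ for an independent copy $Y_r'$, so strict Jensen gives $\beta_c^\HH(r)>\beta_0^\HH(r)$ for every $r$. Our first theorem shows that this Gaussian constant governs all sensing families.

\begin{theorem}\label{thm:recovery}
Let $\A\subset\mathbb S_n^+(\HH)$ satisfy $\beta_\A(r)\le(1-\eps)\beta_c^\HH(r)$ for some $\eps\in(0,1)$. Then
\begin{equation}\label{eq:cone}
\norm{\PhiA(X)-\PhiA(X_0)}_1\ge\frac\eps2\,L_\A(r)\norm{X-X_0}_*
\qquad\text{for all }X_0\in\Mr(\HH),\ X\succeq0 .
\end{equation}
Consequently, for all $X_0\in\Mr(\HH)$ and $\bm w\in\R^m$, every solution of \eqref{eq:lift} with $\bm y=\PhiA(X_0)+\bm w$ satisfies
\[
\lVert\widehat X-X_0\rVert_*\le\frac{4\norm{\bm w}_1}{\eps L_\A(r)} .
\]
\end{theorem}

The proof is in Section~\ref{sec:recovery}. The program \eqref{eq:lift} is a semidefinite program whose solutions have trace at most $2\norm{\bm y}_1/L_\A(r)$. It can therefore be solved to any prescribed accuracy in polynomial time.

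\subsubsection{Hardness above the Critical Condition Number}
The randomized Exponential Time Hypothesis asserts that, for some $c>0$, no bounded-error randomized algorithm decides 3-SAT on $N$ variables in time $2^{cN}$. Our second theorem shows that under this hypothesis no efficient algorithm improves on the threshold of Theorem~\ref{thm:recovery}.

\begin{theorem}\label{thm:hard}
Fix $\HH$ and $\eps\in(0,1)$. There is a constant $C_\eps$ with the following property. Consider inputs consisting of an integer $r\le n^\eps$, a family $\A\subset\mathbb S_n^+(\HH)$ of at most $C_\eps nr$ rational matrices with
\[
\beta_\A(r)\le(1+\eps)\beta_c^\HH(r),
\]
and a rational vector $\bm y=\PhiA(X_0)$, where $0\ne X_0\in\Mr(\HH)$. Suppose that on every such input a randomized polynomial-time algorithm returns, with probability at least $2/3$, a nonzero $\widehat X\in\mathbb S_n(\HH)$ satisfying
\begin{equation}\label{eq:weak}
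\langle\widehat X,X_0\rangle\ge\eps\,\lVert\widehat X\rVert_F\norm{X_0}_F .
\end{equation}
Then $k$-Clique on graphs with $v$ vertices can be decided in randomized time $(2^kv)^{O(1)}$. In particular, the randomized Exponential Time Hypothesis is false.
\end{theorem}

Over $\C$, rational means that real and imaginary parts are rational. We prove Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. The hard instances are noiseless, have the optimal order of measurements, and determine $X_0$ stably.

\subsubsection{Sharpness for PhaseLift at Fixed Rank}
The rank grows with $n$ in the proof of Theorem~\ref{thm:hard}. For fixed rank we give an unconditional obstruction to convex recovery, using rank-one measurements.

\begin{theorem}\label{thm:fixed}
Fix $\HH$, $r\ge1$ and $\eps>0$. For all large $n$ there is a family $\A\subset\mathbb S_n^+(\HH)$ of $O_{r,\eps}(n)$ rank-one matrices with
\[
\beta_\A(r)\le\beta_c^\HH(r)+\eps+
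\begin{cases}0,&r=1,\\ \sqrt\pi,&r\ge2,\end{cases}
\]
such that $\PhiA(X_0)=\PhiA(X)$ for a rank-one projection $X_0$ and a matrix $X\succeq0$ with $\Tr X=1$ and $XX_0=0$.
\end{theorem}

The proof is in Section~\ref{sec:fixed}. For these families $X_0$ is not the unique solution of \eqref{eq:lift}, nor of trace minimization. Hence the exact threshold of PhaseLift in phase retrieval is
\[
\beta_c^\R(1)\approx2.10,\qquad\beta_c^\C(1)\approx2.74 .
\]
For comparison, $\beta_0^\R(1)=\pi/2$ and $\beta_0^\C(1)=2$.

\begin{remark}
We do not prove hardness for all algorithms at a fixed rank, and the sensing matrices used for Theorem~\ref{thm:hard} are not of rank one. For fixed $r\ge2$, Theorems~\ref{thm:recovery} and~\ref{thm:fixed} locate the threshold of PhaseLift, which has order $\sqrt r$, only up to the additive constant $\sqrt\pi$.
\end{remark}

\section{Proof of Theorem~\ref{thm:recovery}: Recovery below the Critical Value}\label{sec:recovery}

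We replace the high-rank part of the error by a random matrix of rank $r$ and apply \eqref{eq:lip} to the result. This is a form of Maurey's empirical method \cite{Pisier}, and it plays the role of the polytope decomposition in \cite{CaiZhang}. The next lemma bounds the effect of the replacement on one measurement.

\begin{lemma}\label{lem:one}
Let $s$ attain the minimum in Definition~\ref{def:crit}, and put $s':=1-s$. Let $A,P,Q\succeq0$, and let
\[
P_r:=\frac1r\sum_{j=1}^rP^{1/2}\bm g_j\bm g_j^*P^{1/2},
\]
where the $\bm g_j\in\HH^n$ are independent standard Gaussian vectors. Then
\[
\E\abs{\ip A{sP_r-s'Q}}\le\mu^\HH(r)\ip A{sP+s'Q}+2ss'\abs{\ip A{P-Q}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Abbreviate $L=L_\A(r)$, $U=U_\A(r)$ and $\mu=\mu^\HH(r)$. The hypothesis says that $L-\mu U\ge\eps L$. We have $0<s<1$, since the function in Definition~\ref{def:crit} equals $1$ at both endpoints and is less than $1$ at $1/2$.

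Write $X-X_0=P-Q$, where $P,Q\succeq0$ have orthogonal ranges. The quadratic form of $X-X_0$ is nonnegative on $\ker X_0$, so $Q$ has rank at most $r$. Thus $sP_r$ and $s'Q$ belong to $\Mr(\HH)$. Their ranges are orthogonal, and therefore
\[
\E\norm{sP_r-s'Q}_*=\Tr(sP+s'Q).
\]
Apply \eqref{eq:lip} to this pair, take expectations, and sum Lemma~\ref{lem:one} over $A\in\A$. This gives
\[
L\Tr(sP+s'Q)\le\mu U\Tr(sP+s'Q)+2ss'\norm{\PhiA(X-X_0)}_1 .
\]
Since $\Tr(sP+s'Q)\ge ss'\norm{X-X_0}_*$, we obtain \eqref{eq:cone}.

A solution of \eqref{eq:lift} has residual at most $\norm{\bm w}_1$. Hence $\lVert\PhiA(\widehat X-X_0)\rVert_1\le2\norm{\bm w}_1$, and \eqref{eq:cone} gives the error bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Put $p:=\ip AP$ and $q:=\ip AQ$, both nonnegative. The eigenvalues $\lambda_l$ of $P^{1/2}AP^{1/2}$ are nonnegative and sum to $p$. By rotation invariance, $\ip A{P_r}=\sum_l\lambda_lY^{(l)}$, where each $Y^{(l)}$ has the law of $Y_r$. Convexity gives
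\[
\E\abs{\ip A{sP_r-s'Q}}\le\E\abs{spY_r-s'q}.
\]
Because $s+s'=1$, we have the identity
\[
spY_r-s'q=(sY_r-s')(sp+s'q)+ss'(p-q)(Y_r+1).
\]
Take absolute values and use $\E\abs{sY_r-s'}=\mu^\HH(r)$ and $\E Y_r=1$.
\end{proof}

\section{Hardness above the Critical Value: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

\subsection{Proof of Theorem~\ref{thm:hard}}
An \emph{instance} consists of a group $G=\F_2^k\times\F_2^b$ and a set $\Omega\subset G$ with $\Omega\cap(\{0\}\times\F_2^b)=\{0\}$. A \emph{solution} is a $k$-dimensional linear subspace $W\subset\Omega$. Equivalently, it is a subspace contained in $\Omega$ that projects onto $\F_2^k$.

The reduction has three steps. The first encodes cliques as solutions.

\begin{lemma}\label{lem:clique}
Given a graph with $v$ vertices and $2\le k\le v$, one can compute in randomized time $(2^kv)^{O(1)}$ a list of instances with $2^kv\le\abs G\le(2^kv)^{O(1)}$ and the following properties. If the graph has no $k$-clique, no instance has a solution. If it has one, then with probability at least $1/2$ some instance has exactly one solution.
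\end{lemma}

The second step turns a unique solution into a well isolated rank-one matrix in a known subspace. For a subspace $W\subset G$ and an integer $t$, set
\[
\bm x_W:=\abs W^{-1/2}\bm 1_W\in\R^G,\qquad X_W:=(\bm x_W\bm x_W^\top)^{\otimes t}\in\mathbb S_d(\R),\qquad d:=\abs G^t .
\]

\begin{lemma}\label{lem:subspace}
For each $\delta\in(0,1)$ there is an integer $t$ with the following property. From any instance one can compute, in time polynomial in $d$, a rational basis of a subspace $\cS\subset\mathbb S_d(\R)$. If the instance has a unique solution $W_0$, then $X_{W_0}\in\cS$ and
\begin{equation}\label{eq:isolated}
\sigma_2(K)\le\delta\norm K_*\qquad\text{for all }K\in\cS .
\end{equation}
\end{lemma}

The third step builds a sensing family whose values on $\cS$ are known in advance. Put $r:=d^{10}$ and $n:=r^{\lceil2/\delta\rceil}$, and define
\[
\iota:\mathbb S_d(\HH)\to\mathbb S_n(\HH),\qquad\iota(K):=(K\otimes I_r)\oplus0 .
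\]
Its adjoint $\iota^*$ is a partial trace of the leading block. It satisfies $\iota^*\iota=r\,\mathrm{Id}$ and
\begin{equation}\label{eq:iota}
\norm{\iota^*H}_*\le\norm H_*,\qquad\norm{\iota^*H}_F\le\sqrt r\norm H_F,\qquad\norm{\iota^*H}_2\le r\norm H_2 .
\end{equation}

\begin{lemma}\label{lem:family}
Let $\delta>0$ be a sufficiently small rational number, and let $d$ be sufficiently large in terms of $\delta$. From a rational basis of $\cS\subset\mathbb S_d(\R)$ one can compute, in randomized polynomial time, a family $\A\subset\mathbb S_n(\HH)$ of at most $C\delta^{-2}nr$ rational matrices and a rational vector $\bm y$ such that:
\begin{enumerate}
\item[(i)] $\PhiA(\iota(X)/r)=\bm y$ for every $X\in\cS$ with $\Tr X=1$;
\item[(ii)] if \eqref{eq:isolated} holds, then with probability at least $3/4$ we have $\A\subset\mathbb S_n^+(\HH)$ and $\beta_\A(r)\le(1+C\delta)\beta_c^\HH(r)$.
\end{enumerate}
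\end{lemma}

The lemmas are proved in the next three subsections.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a rational $\delta\le\eps$ small enough for Lemma~\ref{lem:family}, with $C\delta\le\eps$. Graphs of bounded size are handled by exhaustive search. For each instance from Lemma~\ref{lem:clique}, compute $\cS$, $\A$ and $\bm y$, and run the assumed algorithm, stopping it at its polynomial time bound. Since $t$ and $\delta$ are constants, this takes time $\abs G^{O(1)}$.

Suppose that the instance has a unique solution $W_0$. Then $X_0:=\iota(X_{W_0})/r$ belongs to $\Mr(\HH)$, has Frobenius norm $r^{-1/2}$, and satisfies $\PhiA(X_0)=\bm y$. With probability at least $1/2$, the input is admissible and the output satisfies \eqref{eq:weak}. In that case \eqref{eq:iota} shows that $\widehat K:=\iota^*\widehat X$ satisfies
\begin{equation}\label{eq:overlap}
\langle\widehat K,X_{W_0}\rangle\ge\eps\lVert\widehat K\rVert_F>0 .
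\end{equation}

It remains to find $W_0$ from $\widehat K$. View $\widehat K$ as a function on $G^{2t}$. Let $\nu$ be the law of the first argument under the probability distribution $|\widehat K|^2/\lVert\widehat K\rVert_F^2$. Let $V\subset W_0$ be a subspace of index at least $4/\eps^2$. The part of $X_{W_0}$ whose first argument lies in $V$ has Frobenius norm at most $\eps/2$. So \eqref{eq:overlap} and the Cauchy--Schwarz inequality give $\nu(W_0\setminus V)\ge\eps^2/4$.

Draw $k$ independent points from the average of $\nu$ and the uniform law on $G$. Use the bound on $\nu$ while the span of the points drawn so far has index at least $4/\eps^2$ in $W_0$, and use the uniform law afterwards. The points form a basis of $W_0$ with probability at least
\[
(\eps^2/8)^k\,(2\abs G)^{-\log_2(4/\eps^2)}\ge\abs G^{-O(1)} .
\]
We repeat this $\abs G^{O(1)}$ times and accept if one of the spans is a solution.

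The procedure never accepts a graph without a $k$-clique, and it accepts a graph with one with probability bounded below by a constant. Repetition gives the stated algorithm. The last assertion follows from the deterministic reduction in \cite{CHKX}, by which an $f(k)v^{o(k)}$-time algorithm for $k$-Clique gives a subexponential algorithm for 3-SAT.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clique}}
Give the vertices independent uniform weights $\omega(\cdot)\in\{1,\dots,2v\}$. By the isolation lemma \cite{MVV}, if a $k$-clique exists, then the $k$-clique of minimum weight is unique with probability at least $1/2$.

For each integer $1\le\omega_0\le2kv$, consider variables $z_i=(v_i,s_i)$, $1\le i\le k$, ranging over $\{1,\dots,v\}\times\{1,\dots,2kv\}$. Require that $v_i<v_j$ and that $v_i,v_j$ are adjacent for $i<j$, and that
\[
s_1=\omega(v_1),\qquad s_{i+1}=s_i+\omega(v_{i+1}),\qquad s_k=\omega_0 .
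\]
These can all be written as constraints on pairs $(z_i,z_j)$. The satisfying assignments correspond bijectively to the $k$-cliques of weight $\omega_0$.

Assign distinct elements $\alpha_{i,z}$ of a binary field of size $O(k^2v^2)$ to the pairs $(i,z)$. Put $c_{i,z}:=(\alpha_{i,z},\alpha_{i,z}^3)$, viewed as an element of $\F_2^b$. For $\alpha\ne\alpha'$, the sums $\alpha+\alpha'$ and $\alpha^3+\alpha'^3$ determine $\alpha\alpha'$, and hence $\{\alpha,\alpha'\}$. So $c_{i,z}+c_{j,z'}$ determines $(z,z')$ when $i<j$ are given. Let $\Omega$ consist of
\begin{itemize}
\item the point $0$ and all points $(e_i,c_{i,z})$;
\item all points $(e_i+e_j,c_{i,z}+c_{j,z'})$ such that $i<j$ and $(z,z')$ is allowed for $(z_i,z_j)$;
\item all points whose first component has Hamming weight at least $3$.
\end{itemize}
A solution is the graph of a linear map $\F_2^k\to\F_2^b$. Such a graph lies in $\Omega$ exactly when the map sends $e_i$ to $c_{i,z_i}$ for a satisfying assignment $(z_i)$. The instances for all values of $\omega_0$ form the required list. \qed

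\subsection{Proof of Lemma~\ref{lem:subspace}}
View real $d\times d$ matrices as functions on $G^t\times G^t=G^{2t}$. Let $\cL$ be the space of functions whose value depends only on the linear span of the $2t$ arguments. Its elements are symmetric matrices, and it contains every $X_W$.

Two tuples have the same span exactly when they differ by an element of $\mathrm{GL}_{2t}(\F_2)$. So $\cL$ is also the space of invariants of this group, and the Fourier transform on $G^{2t}$ preserves $\cL$. Related symmetries of tensor powers are used for stabilizer testing in \cite{GNW}.

The main point is that a large eigenvalue of an element of $\cL$ always comes from a subspace of $G$.

\begin{lemma}\label{lem:inverse}
For each $\eta\in(0,1)$ there is $t_0$, independent of $G$, such that the following holds for $t\ge t_0$. If $K\in\cL$, $\norm K_*\le1$ and $\norm K_2\ge\eta$, then $\abs{\ip K{X_W}}\ge\eta/2$ for some subspace $W\subset G$.
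\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Choose $t\ge t_0$ for $\eta=\delta/2$, with $2^{-t}<\delta/4$. Let $\mathcal T$ consist of the following symmetric involutions of $\R^G$: translation by $h$, for $h\notin\Omega$, and multiplication by the character $(u,c)\mapsto(-1)^{\xi\cdot u}$, for $0\ne\xi\in\F_2^k$. Define
\[
\cS:=\{K\in\cL:\ \Tr(K(T\otimes B))=0\text{ for all }T\in\mathcal T\text{ and all matrices }B\text{ on }(\R^G)^{\otimes(t-1)}\}.
\]
This space is given by polynomially many integer linear equations, so a rational basis can be computed in polynomial time. Elements of $\cL$ are invariant under permutations of the tensor factors. Hence the defining equations also hold with $T$ in any other position.

Since $W_0$ is a solution, $\bm x_{W_0}^\top T\bm x_{W_0}=0$ for all $T\in\mathcal T$. Thus $X_{W_0}\in\cS$.

Any other subspace $W$ contains a point outside $\Omega$ or fails to project onto $\F_2^k$. In either case $T\bm x_W=\bm x_W$ for some $T\in\mathcal T$. Then $M:=2\bm x_W\bm x_W^\top-T$ has operator norm $1$. In the expansion of $M^{\otimes t}$, every term containing $T$ is orthogonal to $\cS$. Therefore
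\begin{equation}\label{eq:kill}
2^t\abs{\ip K{X_W}}=\abs{\ip K{M^{\otimes t}}}\le\norm K_*\qquad\text{for }K\in\cS,\ W\ne W_0 .
\end{equation}

Now let $K\in\cS$ with $\norm K_*=1$, and put $E:=\frac12(K-\ip K{X_{W_0}}X_{W_0})$. Then $E\in\cS$, $\norm E_*\le1$ and $\ip E{X_{W_0}}=0$. Together with \eqref{eq:kill}, this gives $\abs{\ip E{X_W}}<\delta/4$ for every $W$. Lemma~\ref{lem:inverse} yields $\norm E_2<\delta/2$. Since $K-2E$ has rank at most one, $\sigma_2(K)\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
For subspaces $V\subset W\subset G$, let $Q_{V,W}$ be the orthogonal projection of $\R^{G^t}$ onto the functions that are supported on $W^t$ and invariant under translation by $V^t$. Then
\[
Q_{0,G}=I,\qquad Q_{W,W}=X_W,\qquad Q_{V,W}=Q_{V,G}Q_{0,W}=Q_{0,W}Q_{V,G}.
\]
The Fourier transform conjugates $Q_{V,G}$ to $Q_{0,V^\perp}$. The map $K\mapsto QKQ$ clearly preserves $\cL$ when $Q=Q_{0,W}$. It therefore does so for every $Q=Q_{V,W}$.

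\emph{Step 1: these projections almost commute with $K$.}
Let $Q=Q_{0,W}$. Then $\norm{QK(I-Q)}_F^2$ is the sum of the squared entries of $K$ over the tuples whose first $t$ entries lie in $W$ and whose span $S$ is not contained in $W$. Fix such an $S$, and take a linear form $\xi$ that vanishes on $W$ but not on $S$. For a uniformly random tuple $(a_j)$ with span $S$, the vector $(\xi(a_j))_j$ is uniform on $\F_2^{2t}\setminus\{0\}$, by invariance under $\mathrm{GL}_{2t}(\F_2)$. Its first $t$ entries vanish with probability at most $2^{-t}$. Since $K$ is constant on the tuples with span $S$,
\[
\norm{QK-KQ}_2=\norm{QK(I-Q)}_2\le2^{-t/2}\norm K_F\le2^{-t/2}.
\]
By the Fourier transform the same bound holds for $Q_{V,G}$. Hence every $Q=Q_{V,W}$ satisfies
\begin{equation}\label{eq:commute}
\norm{QK(I-Q)}_2=\norm{QK-KQ}_2\le\rho:=2^{1-t/2}.
\end{equation}

\emph{Step 2: choice of a minimal projection.}
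At most $2/\eta$ singular values of $K$ are at least $\eta/2$. So $[\eta/2,\eta]$ contains an interval $(\theta,\theta+\gamma)$, with $\gamma:=\eta^2/6$, that is free of singular values. Take $t$ so large that $2\rho<\gamma$.

By \eqref{eq:commute}, $K$ is within $\rho$ of $QKQ+(I-Q)K(I-Q)$ in operator norm. Thus $\norm{QKQ}_2$ is within $\rho$ of a singular value of $K$. It is therefore either at most $\theta+\rho$ or at least $\theta+\gamma-\rho$. Call $Q$ \emph{large} in the second case. The identity is large. Choose a large $Q=Q_{V,W}$ for which $\dim W-\dim V$ is minimal.

Let $f$ be a unit eigenvector of $K':=QKQ\in\cL$ whose eigenvalue $\lambda$ satisfies $\abs\lambda\ge\theta+\gamma-\rho\ge\eta/2$. Then $Qf=f$. Consider $Q'=Q_{V',W'}$ with $V\subset V'\subset W'\subset W$ and $(V',W')\ne(V,W)$. We have $Q'Q=Q'$, and $Q'$ is not large. From
\[
\lambda Q'f=Q'Kf=Q'KQ'f+Q'K(I-Q')f
\]
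and \eqref{eq:commute}, we get $\abs\lambda\norm{Q'f}_2\le(\theta+\rho)\norm{Q'f}_2+\rho$. Hence
\begin{equation}\label{eq:smallproj}
\norm{Q'f}_2\le\rho':=\frac\rho{\gamma-2\rho}.
\end{equation}

\emph{Step 3: $V=W$.}
Suppose that $V\ne W$. The restriction of $f$ to $V^t$ is $Q_{V,V}f$, so its norm is at most $\rho'$.

Next let $\bm a\in W^t\setminus V^t$. The row $K'(\bm a,\cdot)$ lies in the range of $Q$. It is also invariant under translation by $(\spn\bm a)^t$, because such translations do not change the span of the $2t$ arguments. So it lies in the range of $Q_{V+\spn\bm a,\,W}$. By \eqref{eq:smallproj},
\[
\abs{\lambda f(\bm a)}=\abs{\ip{K'(\bm a,\cdot)}f}\le\rho'\norm{K'(\bm a,\cdot)}_2 .
\]
Sum the squares and use $\norm{K'}_F\le1$. Since $f$ is supported on $W^t$, we obtain
\[
1=\norm f_2^2\le\rho'^2(1+4/\eta^2).
\]
This is false once $t$ is large in terms of $\eta$. Hence $V=W$, and $\abs{\ip K{X_W}}=\norm{QKQ}_2\ge\eta/2$.
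\end{proof}

\subsection{Proof of Lemma~\ref{lem:family}}
We use a standard sampling estimate, proved in the Appendix.

\begin{lemma}\label{lem:sample}
Let $\bm a\in\HH^n$ be a standard Gaussian vector, or such a vector with its first entry replaced by $1$. Let $\Lambda$ be a linear map on $\mathbb S_n(\HH)$ with $\norm{\Lambda M}_2\le2\norm M_2$ for all $M$, and let $B\in\mathbb S_n(\HH)$ satisfy $\norm B_2\le2$. If $A_1,\dots,A_m$ are independent copies of $\Lambda(\bm a\bm a^*)+B$ and $m\ge n$, then with probability at least $0.9$,
\[
\sup_{\norm H_*\le1}\Big|\frac1m\sum_{i=1}^m\abs{\ip{A_i}H}-\E\abs{\ip{A_1}H}\Big|+\Big\|\frac1m\sum_{i=1}^mA_i-\E A_1\Big\|_2\le C\sqrt{\frac nm}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Throughout, $o(1)$ refers to $d\to\infty$ with $\delta$ fixed, uniformly in $\cS$.

\emph{Step 1: construction.}
Consider the matrices $E_{aa}$ and $(E_{ab}+E_{ba})/2$, and over $\C$ also $\mathrm i(E_{ab}-E_{ba})/2$, where $a<b$. Let $B_1,\dots,B_p$, with $p\le d^2$, be their orthogonal projections onto the orthogonal complement $\cS^\perp$ of $\cS$ in $\mathbb S_d(\HH)$. Put $B_0:=0$. These matrices are rational and $\norm{B_j}_2\le1$. The numbers $\ip{B_j}K$ are the real and imaginary parts of the entries of the projection $K^\perp$ of $K$ onto $\cS^\perp$. Thus
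\begin{equation}\label{eq:perp}
\lVert K^\perp\rVert_*\le2\sum_j\abs{\ip{B_j}K}.
\end{equation}
For $\bm g\in\HH^n$ and $0\le j\le p$, define
\[
A(\bm g):=\bm g\bm g^*+\iota\Big((1+\delta)I_d-\frac1r\iota^*(\bm g\bm g^*)\Big),\qquad
D_j:=\frac\delta{p+1}\,\iota(I_d+B_j)\succeq0 .
\]
Let $m_0:=\lceil C\delta^{-2}nr\rceil$. The family $\A$ consists of the $D_j$ and the matrices $A(\bm g_i)/m_0$, where $\bm g_1,\dots,\bm g_{m_0}$ are independent standard Gaussian vectors. We round the $\bm g_i$ in Step~3.

For $H\in\mathbb S_n(\HH)$, put $K:=\iota^*H$ and $H':=H-\iota(K)/r$. Then $\iota^*H'=0$ and
\begin{equation}\label{eq:response}
\ip{A(\bm g)}H=\bm g^*H'\bm g+(1+\delta)\Tr K,\qquad
\ip{D_j}H=\frac\delta{p+1}\big(\Tr K+\ip{B_j}K\big).
\end{equation}
If $H=\iota(X)/r$ with $X\in\cS$ and $\Tr X=1$, then $K=X$ and $H'=0$. The two values in \eqref{eq:response} are then $1+\delta$ and $\delta/(p+1)$, for every $\bm g$. This defines $\bm y$ and proves (i).

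\emph{Step 2: the expected lower bound.}
Assume \eqref{eq:isolated}. We claim that every $H$ of rank at most $2r$ with $\norm H_*=1$ satisfies
\begin{equation}\label{eq:population}
F(H):=\E\abs{\ip{A(\bm g)}H}+\sum_j\abs{\ip{D_j}H}\ge(1-C\delta)\frac{\kappa_\HH}{\sqrt{2\pi r}} .
\end{equation}
We may assume that $F(H)\le r^{-1/2}=d^{-5}$. By \eqref{eq:response} and \eqref{eq:perp}, both $\abs{\Tr K}$ and $\lVert K^\perp\rVert_*$ are then $O(1/(\delta d))$. Since $\norm K_*\le1$, we have $\sigma_1(K)\le(1+\abs{\Tr K})/2$. Also \eqref{eq:isolated} gives $\sigma_2(K)\le\delta+o(1)$. Therefore
\begin{equation}\label{eq:quarter}
\norm K_F^2\le\sigma_1(K)^2+\sigma_2(K)\le\tfrac14+\delta+o(1).
\end{equation}

Let $\lambda_l$ be the eigenvalues of $H'$. The variable $\ip{A(\bm g)}H$ has the law of $Z+z$, where $Z:=\sum_l\lambda_l(\abs{g_l}^2-1)$ and $z$ is a constant. As $Z$ is centered, $\E\abs Z\le2\E\abs{Z+z}$. The bound $\E Z^4\le C(\E Z^2)^2$ and H\"older's inequality give $\E\abs Z\ge c\norm{H'}_F$. Hence $\norm{H'}_F\le Cr^{-1/2}$.

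Split $H'=H''+R$, where $R$ collects the eigenvalues with $\abs{\lambda_l}>r^{-3/4}$. Then
\[
\norm R_*\le r^{3/4}\norm{H'}_F^2=o(1).
\]
By Jensen's inequality, deleting the corresponding terms of $Z$ does not increase $\E\abs{Z+z}$. To the remaining terms we apply the $L^1$ Berry--Esseen bound \cite[Theorem~3.1]{CGS}. It states that for independent centered $\xi_l$ with total variance $\varsigma^2>0$, and for $1$-Lipschitz $\varphi$,
\[
\Big|\E\varphi\Big(\sum_l\xi_l\Big)-\E\varphi(\varsigma N)\Big|\le C\varsigma^{-2}\sum_l\E\abs{\xi_l}^3,\qquad N\sim\mathcal N(0,1).
\]
Since $\E\abs{\varsigma N+z}\ge\varsigma\sqrt{2/\pi}$, we obtain
\begin{equation}\label{eq:clt}
F(H)\ge\sqrt{2/\pi}\,\kappa_\HH\norm{H''}_F-Cr^{-3/4}.
\end{equation}

To bound $\norm{H''}_F$ from below, put $J:=\sgn(H)-2\iota(K)$ and $\tau:=\ip{\sgn(H)}{\iota(K)}/r$, with $\sgn(0)=0$. Then
\[
\norm J_2\le3,\qquad\ip{H'}J=1-\tau,\qquad\norm J_F^2\le r\big(2-4\tau+4\norm K_F^2\big).
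\]
Expanding $\norm{H''-J/(2r)}_F^2\ge0$ and using \eqref{eq:quarter} gives
\[
r\norm{H''}_F^2\ge\ip{H''}J-\frac{\norm J_F^2}{4r}\ge\frac12-\norm K_F^2-3\norm R_*\ge\frac14-\delta-o(1).
\]
With \eqref{eq:clt}, this proves \eqref{eq:population}.

\emph{Step 3: sampling and rounding.}
By \eqref{eq:iota}, Lemma~\ref{lem:sample} applies to $A(\bm g)$. For our $m_0$, its error is at most $\delta/\sqrt r$. Also $\E A(\bm g)\preceq(1+\delta)I$ and $\sum_jD_j\preceq2\delta I$. So with probability at least $0.9$,
\begin{equation}\label{eq:LU}
L_\A(r)\ge(1-C\delta)\frac{\kappa_\HH}{\sqrt{2\pi r}},\qquad\Big\|\sum_{A\in\A}A\Big\|_2\le1+C\delta .
\end{equation}

The matrix $\iota^*(\bm g\bm g^*)/r$ is the sample covariance of $r=d^{10}$ standard Gaussian vectors in $\HH^d$. Its norm exceeds $1+\delta/2$ with probability at most $2e^{-c\delta^2r}$ \cite{Vershynin}. Since $m_0$ is polynomial in $r$, with probability $1-o(1)$ this happens for no $\bm g_i$, and all $\bm g_i$ have length at most $2\sqrt n$.

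Round each $\bm g_i$ to a fixed dyadic grid, with error at most $n^{-2}$. The rounded vectors can be sampled in polynomial time, up to total variation distance $o(1)$. Rounding changes $\bm g_i\bm g_i^*$ and $A(\bm g_i)$ by $O(n^{-3/2})$ in operator norm. Thus all matrices in $\A$ are positive semidefinite, \eqref{eq:LU} persists, and (i) remains exact.

Finally, the central limit theorem gives
\[
\mu^\HH(r)\le\tfrac12\E\abs{Y_r-1}=(1+o(1))\frac{\kappa_\HH}{\sqrt{2\pi r}} .
\]
Together with \eqref{eq:LU}, this proves (ii).
\end{proof}

\section{Sharpness at Fixed Rank: Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

We use Gaussian vectors with one coordinate of constant modulus, as in the planted Boolean vector problem \cite{GJJPR}. The following scalar inequality is proved in the Appendix.

\begin{lemma}\label{lem:scalar}
Let $g\in\HH$ be standard Gaussian. For all $c,\ell,\gamma\in\R$,
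\[
\E\abs{c+2\ell\re g-\gamma\abs g^2}\ge\mu^\HH(1)\sqrt{(c+\gamma)^2+8\ell^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\bm a=(1,\bm g)$, where $\bm g\in\HH^{n-1}$ is standard Gaussian. Then $\E\bm a\bm a^*=I$. Put $b_1:=\beta_c^\HH(1)$ and $b_r:=\beta_c^\HH(r)+\sqrt\pi$ for $r\ge2$. We first show that
\begin{equation}\label{eq:planted}
\norm H_*\le b_r\E\abs{\bm a^*H\bm a}\qquad\text{for all }H\in\Mr(\HH)-\Mr(\HH).
\end{equation}

Suppose that $r\ge2$. Write $H=\left(\begin{smallmatrix}c&\bm\ell^*\\ \bm\ell&M\end{smallmatrix}\right)$, and assume $c\ge0$ by changing the sign of $H$. The symmetry $\bm g\mapsto-\bm g$ gives
\[
\E\abs{\bm a^*H\bm a}\ge\E\abs{c+\bm g^*M\bm g},\qquad
\E\abs{\bm a^*H\bm a}\ge2\E\abs{\re\bm\ell^*\bm g}\ge\frac{2\norm{\bm\ell}_2}{\sqrt\pi}.
\]
Let $M_\pm$ be the positive and negative parts of $M$. By interlacing, $M_-$ has rank at most $r$. Apply Jensen's inequality twice. First replace $\bm g^*M_+\bm g$ by its mean. Then average over the permutations of $r$ eigenvectors of $M_-$ whose span contains its range. This yields
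\[
\E\abs{c+\bm g^*M\bm g}\ge\E\abs{c+\Tr M_+-Y_r\Tr M_-}\ge\mu^\HH(r)\,(c+\norm M_*).
\]
Since $\norm H_*\le c+\norm M_*+2\norm{\bm\ell}_2$, \eqref{eq:planted} follows.

Now let $r=1$. Choose a plane containing the range of $H$, with an orthonormal basis whose second vector is orthogonal to $\bm e_1$. In this basis the projection of $\bm a$ is $(\zeta,g)$, where $\zeta=\rho+\varsigma g'$, $\abs\rho^2+\varsigma^2=1$, and $g,g'$ are independent standard Gaussians. Moreover
\[
H=\begin{pmatrix}c&\ell\\ \bar\ell&-\gamma\end{pmatrix},\qquad\norm H_*^2=(c+\gamma)^2+4\abs\ell^2,
\]
because this matrix has nonpositive determinant. By rotation invariance of $g$, the variable $\bm a^*H\bm a$ has the law of $c\abs\zeta^2+2\abs\ell\abs\zeta\re g-\gamma\abs g^2$. Jensen's inequality in $\zeta$ and Lemma~\ref{lem:scalar} give
\[
\E\abs{\bm a^*H\bm a}\ge\mu^\HH(1)\sqrt{(c+\gamma)^2+8\abs\ell^2(\E\abs\zeta)^2}.
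\]
It suffices to show that $\E\abs\zeta\ge1/\sqrt2$. For $u>0$, the quantity $\E e^{-u\abs{z+\varsigma g'}^2}$ is an exponential function of $\abs z^2$, and hence convex in $\abs z^2$. Comparing $z=\rho$ with $z=\rho g$ gives $\E e^{-u\abs\zeta^2}\le\E e^{-u\abs g^2}$. Since $\abs z$ is a constant multiple of $\int_0^\infty(1-e^{-u\abs z^2})u^{-3/2}\,du$, we get $\E\abs\zeta\ge\E\abs g\ge\sqrt{2/\pi}$. This proves \eqref{eq:planted}.

Take independent copies $\bm a_i=(1,\bm g_i)$, $1\le i\le m$, where $m/n$ is a large constant. By \eqref{eq:planted} and Lemma~\ref{lem:sample}, with probability at least $0.9$ the family $\{\bm a_i\bm a_i^*/m\}$ has
\[
L\ge1/b_r-C\sqrt{n/m},\qquad U\le1+C\sqrt{n/m}.
\]
Put $\tilde{\bm a}_i:=(\norm{\bm g_i}_2/\sqrt{n-1},\,\bm g_i)$ and $\A:=\{\tilde{\bm a}_i\tilde{\bm a}_i^*/m\}$. By Markov's inequality, $\Delta^2:=\frac1m\sum_i\norm{\tilde{\bm a}_i-\bm a_i}_2^2\le C/n$ with probability at least $0.9$. The Cauchy--Schwarz inequality, applied to each eigenvector of $H$, gives
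\[
\frac1m\sum_i\abs{\tilde{\bm a}_i^*H\tilde{\bm a}_i-\bm a_i^*H\bm a_i}\le(2\Delta\sqrt U+\Delta^2)\norm H_* .
\]
Thus the two Lipschitz constants change by $O(n^{-1/2})$, and $\beta_\A(r)\le b_r+\eps$ when $m/n$ and $n$ are large enough.

Finally, take $X_0=\bm e_1\bm e_1^*$ and $X=(I-X_0)/(n-1)$. For both matrices the $i$th measurement is $\norm{\bm g_i}_2^2/(m(n-1))$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sample}}
Let $\epsilon_i$ be independent random signs. By the symmetrization and contraction inequalities \cite[Lemma~6.3 and Theorem~4.12]{LedouxTalagrand}, the expectation of the left-hand side is at most $\frac6m\E\norm{\sum_i\epsilon_iA_i}_2$. Moreover,
\[
\Big\|\sum_i\epsilon_iA_i\Big\|_2\le2\Big\|\sum_i\epsilon_i(\bm a_i\bm a_i^*-I)\Big\|_2+4\Big|\sum_i\epsilon_i\Big| .
\]
The vector $\bm a$ is isotropic and sub-Gaussian with a universal constant. So for each fixed set $S$ of at most $m$ indices,
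\[
\E\Big\|\sum_{i\in S}(\bm a_i\bm a_i^*-I)\Big\|_2\le C(\sqrt{mn}+n);
\]
see \cite[Theorem~5.39 and Remark~5.40]{Vershynin}, whose net argument applies over both fields. Use this for the indices of each sign, and use $\E\abs{\sum_i\epsilon_i}\le\sqrt m$. Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:scalar}}
By homogeneity, symmetry and continuity, it suffices to show that
\[
\Psi(\ell):=\min_{\gamma\in\R}\E\abs{1-2\ell\re g-\gamma(1+\abs g^2)}\ge\mu^\HH(1)\sqrt{1+8\ell^2},\qquad\ell\ge0 .
\]
The function $\Psi$ is convex, and $\Psi(0)=\mu^\HH(1)$.

Fix $\ell>0$ and a minimizing $\gamma$, and let $\psi$ be the sign of the expression inside the absolute value. Optimality gives
\begin{equation}\label{eq:balance}
\E\psi\,(1+\abs g^2)=0 .
\end{equation}
Put $\alpha:=\E\psi$ and $\theta:=-2\E\psi\re g$. By \eqref{eq:balance}, the line $\ell'\mapsto\alpha+\ell'\theta$ lies below $\Psi$ and touches it at $\ell$. We will prove that
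\begin{equation}\label{eq:slope}
\theta\ge8\ell\alpha .
\end{equation}
Then $\Psi'\ge8\ell(\Psi-\ell\Psi')$ almost everywhere. That is, $(\log\Psi)'\ge8\ell/(1+8\ell^2)$, and integration gives the lemma.

We have $\gamma>0$. Otherwise $\{\psi<0\}\subset\{\re g>1/(2\ell)\}$, which contradicts \eqref{eq:balance}. Let $j:=\dim_\R\HH$ and $\bm z:=\sqrt j\,g$, a standard Gaussian vector in $\R^j$. Then $\{\psi>0\}$ is the ball $\norm{\bm z+h\bm e_1}_2<R$, where
\[
h=\frac{\sqrt j\,\ell}\gamma,\qquad\frac j\gamma=j+R^2-h^2 .
\]

By \eqref{eq:balance}, this ball has mass $1$ under the Gaussian measure weighted by $1+\norm{\bm z}_2^2/j$. For $j=1$, the weighted density is at most $\sqrt{2/(\pi e)}<1/2$, so $R>1$. For $j=2$, it is radially decreasing, and the centered disc of radius $3/2$ has mass $2-\frac{25}8e^{-9/8}<1$, so $R>3/2$. In both cases
\begin{equation}\label{eq:radius}
R\ge(j+1)/2 .
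\end{equation}

For $u>0$, let $M_p(u):=\int_{\mathbb S^{j-1}}\omega_1^pe^{u\omega_1}\,d\omega$ and $y(u):=uM_0(u)/M_1(u)$. The divergence theorem gives, with a common factor $D>0$,
\[
-\E\psi z_1=DM_1(Rh),\qquad\E\psi\,(j-\norm{\bm z}_2^2)=D\big(RM_0(Rh)-hM_1(Rh)\big).
\]
The left-hand sides equal $\sqrt j\,\theta/2$ and, by \eqref{eq:balance}, $2j\alpha$. Hence $\theta>0$ and
\[
\frac{8\ell\alpha}\theta=\frac{2(y(Rh)-h^2)}{j+R^2-h^2}.
\]
So \eqref{eq:slope} is equivalent to $2y(Rh)\le j+R^2+h^2$.

We use the following bound for a ratio of Bessel functions, which is of the type introduced in \cite{Amos}:
\[
y(u)\le\bar y(u):=\tfrac{j-1}2+S(u),\qquad S(u):=\sqrt{\big(\tfrac{j+1}2\big)^2+u^2}.
\]
To check it, note that $M_0''+(j-1)M_0'/u=M_0$ and $M_1=M_0'$. This gives $uy'=u^2+jy-y^2$ and $y(0^+)=j=\bar y(0)$. On the other hand,
\[
u\bar y'=u^2/S\ge S-\tfrac{j+1}2=u^2+j\bar y-\bar y^2 .
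\]
Hence $u(y-\bar y)'\le-(y+\bar y-j)(y-\bar y)$. So $y-\bar y$ decreases wherever it is positive, and it is therefore never positive.

Finally, by \eqref{eq:radius},
\[
2y(Rh)\le j-1+\sqrt{(j+1)^2+4R^2h^2}\le j-1+2R\sqrt{1+h^2}\le j+R^2+h^2 .
\]
This proves \eqref{eq:slope}. \qed

\end{document}
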